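\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\sP}{\mathsf P}
\newcommand{\su}{\mathsf u}

\begin{document}
\title{\textbf{Sharp Spatial Dynamics of a Nonlocal Dispersal Model\\ in an Arbitrary Monotone Shifting Environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the logistic equation with nonlocal dispersal and growth rate $r(x-ct)$, where $r$ is bounded, continuous, nondecreasing and changes sign. No rate of convergence of $r$ at infinity is assumed. If $c$ is below the spreading speed $c^*$, solutions with compactly supported data converge, uniformly on the line, to a forced wave joined to a critical traveling wave. We locate the latter up to a constant and an error $o(1)$, in terms of a maximization in one variable and the probability that a Brownian bridge avoids an explicit curve. The coefficient of the logarithmic delay lies between $1/2$ and $3/2$, undergoes a transition when $r(\infty)-r(z)$ is of order $z^{-1/2}$, and need not converge. If $c\ge c^*$, the species dies out, and we determine the logarithmic asymptotics of the extinction, including at the critical speed.
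\end{abstract}

\section{Introduction}
We consider the population model
\begin{equation}\label{eq}
u_t=d(J*u-u)+u\,(r(x-ct)-u),\qquad t>0,\ x\in\R,
\end{equation}
in which $d>0$ is the dispersal rate and the favorable habitat retreats at speed $c>0$. Our hypotheses are those of Li, Wang and Zhao \cite{LWZ}: \emph{$J\ge0$ is continuous, even, supported in $[-L,L]$ and of integral one; $r$ is continuous and nondecreasing, with finite limits $r(-\infty)<0<r_+:=r(\infty)$.} The datum $u_0\not\equiv0$ is always continuous and compactly supported, with $0\le u_0\le r_+$. Put
\[
\hat J(\lambda)=\int_\R J(y)e^{\lambda y}dy,\qquad c^*=\min_{\lambda>0}\frac{d(\hat J(\lambda)-1)+r_+}{\lambda},\qquad q=r_+-r,
\]
and let $\lambda^*$ be the minimizer.

Following the work \cite{LBSF} on local diffusion, it was shown in \cite[Theorems 3.1 and 3.3]{LWZ} that the species dies out if $c>c^*$, and that for $c<c^*$ it occupies the region $ct<x<c^*t$, up to errors $o(t)$ at both ends. That paper also constructs a forced wave $U(x-ct)$. Uniqueness and stability of forced waves were studied in \cite{WZ}, time-periodic habitats in \cite{ZZ}, and spreading speeds in more general shifting environments in \cite{LY}.

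Much finer results are known when $r$ is constant. For local diffusion, Bramson \cite{Br} proved that the front is at
\begin{equation}\label{bramson}
c^*t-\frac{3}{2\lambda^*}\log t+\text{const}+o(1);
\end{equation}
see also \cite{HNRR}. For nonlocal dispersal, Graham \cite{Gr} obtained \eqref{bramson} with an error $O(1)$, and Roquejoffre \cite{Ro} with an error $o(1)$. The counterpart for branching random walks is due to A\"id\'ekon \cite{Ai}. In a shifting environment, Lam and Wu \cite{LW} located the front up to $O(1)$ for local diffusion and a piecewise constant growth rate. In stationary media, Ducrot \cite{Du} showed that slow convergence of the medium can add to the logarithmic delay.

Our purpose is to describe the solution of \eqref{eq} up to $o(1)$ for every $r$ allowed above, however slowly or irregularly $q$ tends to zero. For $c<c^*$ we prove in Theorem \ref{main} that
\[
\sup_{x\in\R}\Big|u(t,x)-\frac1{r_+}U(x-ct)\,\Phi\big(x-ct-m(t)-x_0\big)\Big|\to0 .
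\]
Here $\Phi$ is the critical wave of the homogeneous equation, only the constant $x_0$ depends on $u_0$, and $m$ is the inverse of the function $\tau$ given by formula \eqref{tau}. It follows that \eqref{bramson} holds if and only if $q$ is integrable at $+\infty$. In general the front lags by $(\beta/\lambda^*)\log t$ behind a position given by a variational formula. If $q(z)\sim\kappa z^{-p}$, then $\beta=3/2$ for $p>1/2$ and $\beta=1/2+p$ for $p<1/2$, while for $p=1/2$ it varies with $\kappa$ in $(1,3/2)$. For other $r$ it oscillates over all of $[1/2,3/2]$. For $c\ge c^*$ we find the leading term of $\log\|u(t,\cdot)\|_\infty$. This includes the speed $c=c^*$, which is not treated in \cite{LWZ}.

Several ideas come from earlier work. The variational formula is of the type introduced by G\"artner and Freidlin \cite{GF}. Replacing the nonlinearity by an absorbing barrier, and using monotonicity of Brownian bridges, go back to \cite{Br}; see also \cite{HNRR,Gr}. Coefficients between $1/2$ and $3/2$ were found in \cite{BH,ABGH} for branching Brownian motions whose variance depends on the time horizon. The main difficulty here is that $q$ cannot be treated as a perturbation. We use its monotonicity to reduce the problem to a concave barrier, and prove estimates that are uniform over such barriers.

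Section 2 collects facts on the equation and on Brownian bridges, and Section 3 treats extinction. In Section 4 we define $\tau$ and study a linear problem. The convergence theorem is proved in Section 5, and the delay is evaluated in Section 6.

\section{Preliminaries}
From now on we use the variable $z=x-ct$ and keep the letter $u$, so that
\begin{equation}\label{mov}
u_t=\cL u+u(r(z)-u),\qquad \cL\phi:=c\phi_z+d(J*\phi-\phi).
\end{equation}
The operator $\partial_t-c\partial_z$ is understood as a derivative at fixed $x$. Well-posedness, the bounds $0\le u\le r_+$ and the comparison principle are in \cite[Section 2]{LWZ}. By Gronwall's inequality, comparison also holds on a subset of $[0,\infty)\times\R$ if the order is imposed initially and on its whole complement. The letter $C$ denotes positive constants that may change. Set
\[
H(\lambda)=d(\hat J(\lambda)-1)-c\lambda+r_+,\qquad H_{\min}=\min_{\R}H .
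\]
The function $H$ is strictly convex, its minimizer is positive, and $H_{\min}$ has the sign of $c^*-c$.

By \cite[Theorem 4.5]{LWZ}, \eqref{mov} has a positive nondecreasing stationary solution $U$ with $U(-\infty)=0$ and $U(\infty)=r_+$. The equation
\begin{equation}\label{hom}
u_t=c^*u_\xi+d(J*u-u)+u(r_+-u)
\end{equation}
has a positive stationary solution $\Phi$ with $\Phi(-\infty)=r_+$ and $\Phi(\xi)\sim\xi e^{-\lambda^*\xi}$ as $\xi\to\infty$; see \cite{CC}. Under the substitution $W=e^{\lambda^*\xi}u$, the linear part of \eqref{hom} becomes
\[
\cL_0W=c^*W_\xi+d\int J(y)e^{\lambda^*y}\big(W(\xi-y)-W(\xi)\big)dy .
\]
This operator generates a L\'evy process $X$ with bounded jumps, mean zero and variance $\sigma^2t$, where $\sigma^2=d\hat J''(\lambda^*)$. We write $B$ for a standard Brownian motion.

\begin{lemma}\label{basic}
\textup{(i)} If $u\ge0$ solves $u_t=\cL u+\mu(t,z)u$ with $|\mu|\le M$, then
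\[
\int_{z-M}^{z+M}u(t,y)dy\le C_M\,u(t+1,z).
\]
\textup{(ii)} For each $\varepsilon>0$ there is a compactly supported Lipschitz function $\upsilon\ge0$ with $\upsilon(0)>0$ and $\cL\upsilon+r_+\upsilon\ge(H_{\min}-\varepsilon)\upsilon$ a.e.
\end{lemma}
\begin{proof}
(i) We have $u(t+1,\cdot)\ge e^{-M-d}\sum_j\frac{d^j}{j!}J^{*j}*u(t,\cdot+c)$. Since $J*J(0)>0$, the function $J^{*2j}$ is positive on any given compact set when $j$ is large.

(ii) We use Weinberger's function \cite{We}, as in \cite[Lemma 3.2]{LWZ}. Let $\upsilon=e^{-\lambda z}\sin\kappa z$ on $[0,\pi/\kappa]$ and $\upsilon=0$ elsewhere. For $\kappa<\pi/L$, on this interval
$\cL\upsilon+r_+\upsilon\ge\operatorname{Im}[H(\lambda-i\kappa)e^{-(\lambda-i\kappa)z}]$.
As $\kappa\to0$, $\kappa^{-1}\operatorname{Im}H(\lambda-i\kappa)\to-H'(\lambda)$. So for small $\kappa$ we can choose $\lambda$ near the minimizer of $H$ with $H(\lambda-i\kappa)$ real and close to $H_{\min}$. Finally translate $\upsilon$.
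\end{proof}

For a continuous function $\gamma$ on $[0,N]$, let $\sP[\gamma]$ be the probability that a Brownian bridge from $(0,0)$ to $(N,0)$ stays above $-\gamma$. For $s<N$ and $\rho:=\eta+\gamma(s)>0$, let $\Pi(s,\eta)$ be the same probability for the bridge from $(s,\eta)$ to $(N,0)$. The killed heat kernel
\begin{equation}\label{h}
h(s,\eta)=\frac{e^{-\eta^2/(2(N-s))}}{\sqrt{2\pi(N-s)}}\,\Pi(s,\eta)
\end{equation}
solves $\cH h=0$ in $\{\rho>0\}$, where $\cH=\partial_s+\frac12\partial_\eta^2$.

\begin{lemma}\label{BM}
Let $\gamma\ge1$ be concave and Lipschitz, with right derivative $\gamma'$.

\textup{(i)} $\Pi\ge1-e^{-2\rho\gamma(N)/(N-s)}$, and
\[
\max\Big\{0,\ \frac1\rho-\frac{\gamma(s)}{N-s}-\gamma'(s)\Big\}\le\partial_\eta\log\Pi\le\frac1\rho .
\]

\textup{(ii)} $\sP[\gamma+M]\le(1+M)^2\sP[\gamma]$ for $M\ge0$.

\textup{(iii)} If $[s,s+f^2]\times[\eta-f/8,\eta+f/8]$ lies in the domain of $h$ and $|\partial_\eta\log h|\le M/f$ there, then $|\partial^j_\eta h(s,\eta)|\le C_{j,M}f^{-j}h(s,\eta)$.

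\textup{(iv)} If $N\to\infty$ and $\gamma\to\gamma_\infty$ in $C^1_{\rm loc}[0,\infty)$, where $\gamma_\infty'(\infty)=0$, then $h/h(0,0)$ converges locally uniformly in $\{s\ge0,\ \eta+\gamma_\infty(s)>0\}$ to a positive function that depends only on $\gamma_\infty$.
\end{lemma}
\begin{proof}
(i) Replace $\gamma$ on $[s,N]$ by a positive affine function $\gamma_1$ with $\gamma_1(s)=\gamma(s)$. Then $\Pi$ becomes $1-e^{-\rho x}$ with $x=2\gamma_1(N)/(N-s)$, whose logarithmic derivative lies in $[1/\rho-x/2,1/\rho]$. For any barriers $\gamma_1\le\gamma_2$, the ratio $\Pi_1/\Pi_2$ is nondecreasing in $\eta$. Indeed, it is the probability of an increasing event for the bridge conditioned to stay above $-\gamma_2$, and two copies of this continuous Markov process can be glued when they meet. Now compare $\gamma$ with its chord on $[s,N]$ and its tangent at $s$.

(ii) By (i), $\sP[\gamma+M(1-s/N)]=\Pi(0,M)\le(1+M)\sP[\gamma]$. Reverse time and repeat.

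(iii) A Brownian motion from $(s,\eta)$ stays in the rectangle up to any $s'\le s+f^2$ with probability at least $1/C$. So the minimum of $h(s',\cdot)$ on the rectangle, and hence its maximum, is at most $C_Mh(s,\eta)$. Apply interior estimates for the heat equation.

(iv) By (i) and (iii), subsequences converge, with all derivatives, to positive solutions $h_\infty$ of $\cH h_\infty=0$. They are log-concave in $\eta$, because $h$ is so by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pr}. With $\rho=\eta+\gamma_\infty$, they satisfy
\[
1/\rho-\gamma_\infty'(s)\le\partial_\eta\log h_\infty\le1/\rho .
\]
Let $\beta_1,\beta_2$ be the logarithmic derivatives of two limits, and $\psi=\beta_1-\beta_2$. Then
\[
\cH\psi+\beta_1\psi_\eta+(\partial_\eta\beta_2)\psi=0,\qquad \partial_\eta\beta_2\le0,\qquad|\psi(s,\cdot)|\le\gamma_\infty'(s).
\]
Along the diffusion $d\eta=\beta_1ds+dB$, the drift of $\rho$ lies in $[1/\rho,1/\rho+C]$. By comparison with the three-dimensional Bessel process, $\rho$ neither vanishes nor explodes. The Feynman--Kac formula gives $|\psi(s,\cdot)|\le\gamma'_\infty(S)$ for all $S>s$, so $\psi=0$. The ratio of the two limits therefore depends only on $s$. The equation and the normalization force it to be one.
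\end{proof}

\section{Extinction rates}
In this section we choose the origin so that $r(0)=0$. Let $\mathsf p_t(y,z)$ be the heat kernel of $\frac{\sigma^2}2\partial_z^2-q$, and $\mathsf p(t)=\mathsf p_t(0,0)$. By the spectral theorem, $\mathsf p$ is decreasing and log-convex. Since $q(\infty)=0$, we have $\mathsf p(t)=e^{-o(t)}$, and hence $(\log\mathsf p)'\to0$. Moreover $q\ge r_+$ on $(-\infty,0]$, and the time that a Brownian bridge spends below zero is uniformly distributed. Therefore $\mathsf p(t)\le Ct^{-3/2}$.

\begin{theorem}\label{ext}
If $c\ge c^*$, then $\|u(t,\cdot)\|_\infty\to0$. More precisely, as $t\to\infty$,
\[
\log\|u(t,\cdot)\|_\infty\sim
\begin{cases}t\max\{r(-\infty),H_{\min}\},&c>c^*,\\ \log\mathsf p(t),&c=c^*.\end{cases}
\]
\end{theorem}
\begin{proof}
Let $\bar u$ solve $\bar u_t=\cL\bar u+r\bar u$ with datum $u_0$. Then $\bar u\exp(-\int_0^t\|\bar u\|_\infty)\le u\le\bar u$. Both asserted rates are integrable, so it suffices to prove them for $\bar u$.

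Let $c>c^*$ and let $\lambda$ minimize $H$. For every $M$, the function $e^{\mu t}\min\{1,e^{-\lambda(z+M)}\}$ with $\mu=\max\{r(-M),H_{\min}\}$ is a supersolution. This gives the upper bound. For large $M$, $e^{(H_{\min}-2\varepsilon)t}\upsilon(z-M)$ is a subsolution, and a multiple of it lies below $\bar u$ at $t=1$. Also $\bar u\ge e^{r(-\infty)t}e^{t\cL}u_0$, and $\|e^{t\cL}u_0\|_\infty\ge t^{-1/2}/C$ for $t\ge1$ by Chebyshev's inequality. This gives the lower bound.

Let $c=c^*$, and put $l=-\log\mathsf p(t)$, so that $\log t\le l=o(t)$ for large $t$. The function $w=e^{\lambda^*z}\bar u$ solves $w_t=\cL_0w-qw$. For $Y\in\{X,-X,\sigma B\}$ define
\[
F_Y(t',x)=\EE\Big[e^{-\int_0^{t'}q(x+Y_s)ds};\ |Y_{t'}|\le x\Big],
\]
which is nondecreasing in $x$. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, there is a coupling for which $\sup_{s\le t}|X_s-\sigma B_s|>C\log t+x$ has probability at most $Ce^{-x/C}$. Since $q$ is monotone, there is $A_0$ such that, for any two of the three processes and all $t'\le t$,
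\begin{equation}\label{kmt}
F_Y(t',x)\le F_{Y'}(t',x+A_0l)+e^{-2l}.
\end{equation}

Fix $A\ge1$ and a small $\varepsilon>0$. For large $A'$ and then large $l$, the process $x+Y$, killed at rate $q$, moves in time $A'l$ from any $x\in[-A,3Al]$ to within $\varepsilon l$ of any $y\in[0,3Al]$ with probability at least $e^{-\varepsilon l}$. To see this, keep it within $\varepsilon'l$ of the broken line from $x$ to $y$ that passes through $4Al$ at half time. By the sample path large deviation lower bound \cite[Chapter 5]{DZ}, this has probability at least $\exp(-CA^2l/A'-o(l))$. Along such paths $\int q\le C\varepsilon'A'l+o(l)$, and we take $\varepsilon'$ small.

Using one such passage to reach $[Al,(A+2\varepsilon)l]$ and one to return, we get for $|x|\le A$
\begin{equation}\label{transport}
\EE\Big[e^{-\int_0^{t'+2A'l}q(x+Y_s)ds};\ |x+Y_{t'+2A'l}|\le\varepsilon l\Big]\ge e^{-2\varepsilon l}F_Y(t',Al).
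\end{equation}
Take $Y=\sigma B$, $x=0$ and $t'=t$. Since $\mathsf p$ decreases and $\mathsf p_{\varepsilon l}(z,0)\ge e^{-C\varepsilon l}$ for $|z|\le\varepsilon l$, we obtain $F_{\sigma B}(t,Al)\le e^{-l+o(l)}$ for every $A$. By \eqref{kmt} the same holds for $F_X$.

Fix $M$ with $r(-M)<0$. For $-M\le z\le l/\lambda^*$, the Feynman--Kac formula gives $\bar u\le CF_X(t,Al)$ with a large $A$. For $z\ge l/\lambda^*$ we have $\bar u\le Ce^{-l}$. Thus $\bar u\le C_\varepsilon\mathsf p(t)^{1-\varepsilon}$ on $z\ge-M$. For large $t$ the right side is a supersolution on $z\le-M$, so the bound holds on $\R$.

Conversely, let $t'=t-2A'l$. By the parabolic Harnack inequality, $F_{\sigma B}(t',1)\ge\mathsf p(t'-1)/C\ge e^{-l}/C$. By \eqref{kmt}, $F_{-X}(t',Al)\ge e^{-l}/C$ if $A>A_0$. Now $w(t,\cdot)$ is the density of the process $x-X$, killed at rate $q$, with initial density $w(0,x)$. So \eqref{transport} gives $\int_{|z|\le\varepsilon l}w(t,z)dz\ge e^{-(1+2\varepsilon)l}/C$. Hence $\|\bar u(t,\cdot)\|_\infty\ge e^{-(1+C\varepsilon)l}$ for large $t$.
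\end{proof}

\section{The arrival time and a linear problem}
In the rest of the paper $0<c<c^*$. Put $v=c^*-c=H'(\lambda^*)$ and $E^*=v\lambda^*=H(\lambda^*)$. Let $\Lambda$ be the inverse of the increasing branch of $H$, and define
\[
a(E,q)=-\Lambda''(E+q)>0,\qquad b(E,q)=\frac{\Lambda(E+q)}{E}-\Lambda'(E+q).
\]
Then $b(E^*,0)=0$, $\partial_qb>0$ and $\partial_E(Eb)=Ea$. Write $a^*=a(E^*,0)$ and $b^*=\partial_qb(E^*,0)$. Fix $\varepsilon_0\in(0,r_+)$ so small that on $[E^*-\varepsilon_0,E^*]\times[0,\varepsilon_0]$ these functions are smooth, $|b/a|\le\frac12$ and $\partial_q(b/a)>0$. \emph{We move the origin so far to the right that $q(0)\le\varepsilon_0$ and $b(E^*-\varepsilon_0,q(0))<0$.} This is only a translation of $r$ and $u_0$.

For real $n>0$ and $E\in[E^*-\varepsilon_0,E^*]$, set
\[
Q(n)=\int_0^nq,\qquad T_E(n)=\frac1E\int_0^n\Lambda(E+q(y))dy,\qquad T(n)=\max_ET_E(n).
\]
Since $\partial_ET_E(n)=-E^{-1}\int_0^nb(E,q)$, the maximum is attained at the unique $E_n$ with $\int_0^nb(E_n,q)=0$. Define $V_n$, $N$ and $g_n$ by
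\[
V_n(y)=\int_0^ya(E_n,q),\qquad N=V_n(n),\qquad g_n(V_n(y))=\int_0^yb(E_n,q).
\]
Then $g_n'(V_n(y))=(b/a)(E_n,q(y))$. As $q$ is nonincreasing, $g_n$ is concave and $C^1$ on $[0,N]$. It vanishes at both ends, and $|g_n'|\le\frac12$. The \emph{arrival time} is
\begin{equation}\label{tau}
\tau(n)=T(n)+\delta(n),\qquad \delta(n)=\frac1{E_n}\log\frac{\sqrt n}{P(n)},\qquad P(n)=\sP[1+g_n].
\end{equation}

\begin{lemma}\label{reg}
For large $n$ and $n'$ the following hold.

\textup{(i)} $E^*-E_n$, $n|dE_n/dn|$ and $|T'(n)-1/v|$ are at most $CQ(n)/n$, and $g_n\le CQ(n)$.

\textup{(ii)} $0\le T(n)-T_E(n)\le Cn^{-1}\big(\int_0^nb(E,q)\big)^2$.

\textup{(iii)} $1/(Cn)\le P(n)\le1$ and $|\delta(n)-\delta(n')|\le C\log(2+|n-n'|)$. Moreover, $\delta$ is Lipschitz and $\delta'(n)\to0$.
\end{lemma}
\begin{proof}
The function $E\mapsto E\int_0^nb(E,q)$ has derivative of order $n$. Hence $|E-E_n|\le Cn^{-1}|\int_0^nb(E,q)|$, which gives (ii) and the first bound in (i). The rest of (i) follows from
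\[
dE_n/dn=-b(E_n,q(n))/N,\qquad T'(n)=\Lambda(E_n+q(n))/E_n,\qquad nq(n)\le Q(n).
\]

Next, $P(n)\ge\sP[1]=1-e^{-2/N}$, so $\delta(n)=O(\log n)$. Fix $\varsigma\in[0,1]$ and define $y$ by $V_n(y)=\varsigma N$. Then $|\partial_ny|\le Cy/n$. Since $yq(y)\le Q(n)$, (i) gives $|\partial_n[g_n(\varsigma N)]|\le CQ(n)/n$. Thus, for $n/2\le n'\le2n$, the barrier $1+g_{n'}$, brought to $[0,N]$ by Brownian scaling, differs from $1+g_n$ by at most $C|n-n'|(1+Q(n))/n$. By Lemma \ref{BM}(ii) and symmetry,
\[
|\log P(n)-\log P(n')|\le2\log\big(1+C|n-n'|(1+Q(n))/n\big).
\]
As $Q(n)=o(n)$, this proves (iii) for such $n'$. For other $n'$ use $\delta(n)=O(\log n)$.
\end{proof}

Thus $\tau'\to1/v$. We fix a large $z_1$ and redefine $\tau(z)=\tau(z_1)\ge1$ for $z\le z_1$. Let $m$ be the inverse of $\tau$ on $[z_1,\infty)$, so that $m'\to v$. We set
\[
\ell(t,z)=\tau(z)-t,\qquad \bar q(z)=q(\max\{z,0\}),
\]
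and study the linear problem
\begin{equation}\label{lin}
\su_t=\cL\su+(r_+-\bar q-K(t,z))\su,\qquad\su(0,\cdot)=u_0,
\end{equation}
where $K\ge0$ is bounded and continuous. For some $\kappa_0>0$, we always assume (K1) below. We assume (K2) only where stated.
\[
\text{(K1)}\quad K\ge\kappa_0\ \text{ where }\ell\le0;\qquad\qquad\text{(K2)}\quad K\le Ce^{-\kappa_0\ell}.
\]

Fix a large $n$ and $1\le k\le\log^2n$. Constants will not depend on $n$ or $k$. We estimate $\su$ near the point $(t_*,n)$, where $t_*=\tau(n)-k$. Write $E=E_n$ and
\[
\lambda(z)=\Lambda(E+\bar q(z)),\quad\Xi_E(z)=\int_0^z\Lambda(E+\bar q),\quad\Theta(z)=\int_0^z\Lambda'(E+\bar q),\quad w=e^{\Xi_E(z)-Et}\su .
\]
Since $H(\lambda(z))=E+\bar q(z)$, we have $\frac{d}{dt}\int w\phi\,dz=\int w\,(\partial_t+\cG-K)\phi\,dz$, where
\[
\cG\phi=-c\phi_z+d\int J(y)e^{\Xi_E(z+y)-\Xi_E(z)}\phi(z+y)dy-d\hat J(\lambda(z))\phi .
\]
The function $\Xi_E$ is concave, so $\cG1\le0$. Hence $w(t,\cdot)$ is the density of a particle $Z_t$ with generator $\cG-K$, which is killed at rate at least $K$, started from the finite measure $w(0,z)dz$. Expectations count only living particles. In particular
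\begin{equation}\label{mass}
\int w(t,z)dz\le C\qquad(t\ge0).
\end{equation}

We compare $Z$ with a Brownian motion. Put $\vartheta=T(n)/t_*=1+O(n^{-1}\log^2n)$. For $0\le t\le t_*$, define $\bar z(t)\in[0,n]$ by $\Theta(\bar z(t))=\vartheta t$, and set
\begin{gather*}
s=V_n(\bar z(t)),\qquad\eta=\Theta(z)-\vartheta t,\qquad\gamma(s)=1+g_n(s)+(k-1)s/N,\\
\rho=\eta+\gamma(s),\qquad D=s(N-s)/N\asymp\min\{t,t_*-t\},\qquad f=D^{0.4}.
\end{gather*}
The barrier $\gamma\ge1$ is concave, and $|\gamma'|\le1$. Let $h$ be given by \eqref{h}, and $h_0=h(0,0)$. Lemma \ref{BM}(i), with time reversed, gives $1/k-k/N+\gamma'(N)\le\partial_k\log\sP[\gamma]\le1/k$. Since $\gamma'(N)\to0$,
\begin{equation}\label{h0}
\frac{n^{-3/2}}C\le h_0\le\frac{CkP(n)}{\sqrt n},\qquad h_0\sim\frac{kP(n)}{\sqrt{2\pi a^*n}}\quad\text{as $n\to\infty$ with $k$ fixed}.
\end{equation}
We use a tube and its core,
\[
\cT_t=\{z:|\eta|\le D^{0.55},\ \rho\ge-f\},\qquad\cS_t=\{z:|\eta|\le\tfrac12D^{0.55},\ \rho\ge f\}.
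\]

\begin{lemma}\label{geom}
Let $D$ be large and $|\eta|\le D^{0.55}$. If $\rho\ge f$, then $\ell\ge f/2$. If $\rho\le-f$, then $\ell\le-f/2$.
\end{lemma}
\begin{proof}
We have $|z-\bar z(t)|\le CD^{0.55}$, so $D/C\le z<n$. With $G=g_n(V_n(z))=T_E(z)-\Theta(z)$,
\[
\ell=\eta+G+kt/t_*+\big[T(z)-T_E(z)\big]+\big[\delta(z)-\delta(n)t/t_*\big].
\]
By Lemma \ref{reg}, the first bracket lies in $[0,CG^2/D]$. The second is $O(\log D)$, as one sees by treating $t\le t_*/2$ and $t\ge t_*/2$ separately. Also $k|t/t_*-s/N|\le CkD/n\le C\log^2D$. By concavity, $|G-g_n(s)|\le CD^{-0.45}g_n(s)$. So if $g_n(s)\le3D^{0.55}$, then $|\ell-\rho|\le CD^{0.1}$. Otherwise both $\ell$ and $\rho$ exceed $D^{0.55}$.
\end{proof}

Our test functions are
\[
\tilde h(t,z)=h(s,\eta+2f),\qquad Y(t,z)=\big(h(1+\Psi)\big)(s,\eta+2f),
\]
where $\Psi(s,\eta)=D^{0.21}\rho^{-1/2}+D^{-1.09}\eta^2$. For $0\le M\le\sqrt n$, let $\gamma^M$ equal $\gamma+M$ on $[0,N]$ and continue with slope $-1$ on $[N,N+M]$. Let $Y^M$ be defined like $Y$, with $h,D,f,\rho$ computed from $(N+M,\gamma^M)$. The tube is not changed.

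\begin{lemma}\label{test}
For each $\theta\in(0,1]$ there is $R_\theta$ with the following property. Let $R_\theta\le t_1\le t_2\le t_*-R_\theta$, start the particle at time $t_1$ from $z\in\cT_{t_1}$, and let $\mathcal A$ be the event that it stays in the tube until $t_2$. Then
\begin{align}
\EE[Y^M(t_2,Z_{t_2});\mathcal A]&\le2Y^M(t_1,z),\label{U1}\\
\EE[\tilde h(t_2,Z_{t_2});\mathcal A]&\le(\tilde h+2\theta Y)(t_1,z),\label{U2}\\
\EE[\tilde h(t_2,Z_{t_2});Z_{t_2}\in\cS_{t_2}]&\ge(\tilde h-2\theta Y)(t_1,z)\qquad\text{if \textup{(K2)} holds}.\label{Lo}
\end{align}
\end{lemma}
\begin{proof}
Let first $M=0$. Throughout, $D$ is large.

\emph{Step 1: the Brownian operator.} Points within bounded distance of the tube are sent by the shift $\eta\mapsto\eta+2f$ into the region $\{\rho\ge f/2,\ |\eta|\le2D^{0.55}\}$. There $\Psi\le CD^{0.01}$, and $F\in\{h,h(1+\Psi)\}$ satisfies
\begin{equation}\label{der}
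|F_\eta|\le C(\rho^{-1}+D^{-0.45})F,\qquad|\partial^j_\eta F|\le Cf^{-j}F\quad(j\le3).
\end{equation}
For the factor $1+\Psi$ this is a direct computation. For $h$ it follows from Lemma \ref{BM}(i),(iii). Indeed, concavity gives $\gamma\ge(1-D^{-0.2})\gamma(s)$ on $[s,s+f^2]$, so $\rho\ge f/4$ on the rectangle in (iii).

Let $\cH_h=\cH+(\partial_\eta\log h)\partial_\eta$, so that $\cH(h\Psi)=h\cH_h\Psi$. By Lemma \ref{BM}(i),
\[
\gamma'+\partial_\eta\log h\ge\frac1\rho-\frac{\rho}{N-s},\qquad\eta\,\partial_\eta\log h\le1-\frac{\eta^2}{N-s}.
\]
Hence $\cH_h\rho^{-1/2}\le-\frac18\rho^{-5/2}+\rho^{-1/2}/(2D)$ and $\cH_h\eta^2\le3-2\eta^2/(N-s)$. Put $\Delta=D^{0.21}\rho^{-5/2}$. Since $|D'|\le1$ and $D'/D\ge-1/(N-s)$,
\[
\cH_h\Psi\le-\Delta/8+D^{-0.79}\rho^{-1/2}+3D^{-1.09}.
\]
The shift adds to $\cH F$ the term $2f'F_\eta$, whose modulus is at most $Ch(D^{-0.59}\rho^{-1}+D^{-1.04})$. Distinguishing $\rho\le D^{0.46}$ from $\rho>D^{0.46}$, we find
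\[
D^{-0.79}\rho^{-1/2}+D^{-0.59}\rho^{-1}\le2D^{-0.08}\Delta+2D^{-1.02}.
\]
Therefore, with $\Delta$ now evaluated at the shifted point,
\begin{equation}\label{cont}
|\cH\tilde h|\le C\tilde h\,(D^{-0.08}\Delta+D^{-1.02}),\qquad\cH Y\le\tilde h\,(-\Delta/10+CD^{-1.02}).
\end{equation}

\emph{Step 2: the nonlocal operator.} For a small fixed $\nu>0$ put
\[
\omega(z)=\int e^{-\nu|z-y|}|d\bar q(y)|,\qquad\varpi(t)=D^{-1.02}+D^{-0.8}\operatorname{osc}\{q(z):|\eta|\le D^{0.55}\}.
\]
Then $\omega\in L^1(\R)$, $|\omega'|\le\nu\omega$, and $\bar q$ oscillates by at most $C\omega(z)$ on $[z-L,z+L]$. A given $z$ satisfies $|\eta|\le D^{0.55}$ only at times when $D\asymp\min\{z,n-z\}$, and these times have measure $O(D^{0.55})$. By Fubini's theorem, $\int_R^{t_*-R}\varpi\le CR^{-0.02}$.

For $|y|\le L$, the increments of $\Xi_E$ and $\Theta$ from $z$ to $z+y$ are $\lambda(z)y+O(\omega)$ and $\Theta'(z)y+O(\omega)$. Moreover,
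\[
\Theta'H'(\lambda)=1,\qquad\Theta'^2H''(\lambda)=\frac{a(E,q(z))}{\Theta'(z)},\qquad\frac{ds}{dt}=\vartheta\,\frac{a(E,q(\bar z))}{\Theta'(\bar z)},\qquad|\vartheta-1|\le CD^{-0.9}.
\]
Taylor's formula and \eqref{der} now give, in the tube,
\[
(\partial_t+\cG)F=\frac{ds}{dt}\,\cH F+O\big((\varpi+\omega)F\big),\qquad F\in\{\tilde h,Y\}.
\]
Let $\chi=1+M_0\int_t^{t_*-R_\theta}\varpi+M_0\int_z^\infty\omega$. Then
\[
(\partial_t+\cG)(\chi Y)-\chi(\partial_t+\cG)Y=-M_0Y\big[\varpi+\omega\,(H'(\lambda)+O(\nu+f^{-1}+\omega))\big].
\]
As $H'(\lambda)\ge v/2$, this is at most $-M_0Y(\varpi+\omega)/C$ for small $\nu$ and large $D$. Choose $M_0$ large depending on $\theta$, and then $R_\theta$ large. Then $1\le\chi\le2$ near the tube, and \eqref{cont} yields in the tube
\begin{equation}\label{key}
\theta\,(\partial_t+\cG)(\chi Y)\le-|(\partial_t+\cG)\tilde h|-D^{-2}\tilde h .
\end{equation}

\emph{Step 3: stopping.} By \eqref{key}, $\chi Y$ and $\tilde h+\theta\chi Y$ are nonnegative supermartingales up to the exit from the tube. This proves \eqref{U1} and \eqref{U2}. Under (K2), Lemma \ref{geom} gives $K\le D^{-2}$ in the core. So $\tilde h-\theta\chi Y$ is a submartingale up to the exit from the core. On the boundary of the core and in the rest of the tube this function is negative, because there $Y\ge D^{0.01}\tilde h/9$. This proves \eqref{Lo}.

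For $M>0$ the quantities $D,f,\rho$ increase. Thus the original tube lies in the region where Step 1 applies to $\gamma^M$, and the errors are still bounded by the same $\varpi+\omega$. The proof of \eqref{U1} is unchanged.
\end{proof}

Next we show that paths which leave the tube contribute little. For $R'>0$ let
\[
I=\int_{\cS_{t_*-R'}}(w\tilde h)(t_*-R',z)\,dz .
\]

\begin{lemma}\label{exit}
There are constants $R_0\ge R_1$ and $C$ such that
\begin{equation}\label{start}
Y^M(\varrho,\cdot)\le C\varrho^5h_0\ \text{ on }\cT_\varrho\qquad\text{if }R_0\le\varrho\le n^{1/4},\ 0\le M\le\varrho^2 .
\end{equation}
If $R_0\le R\le R'$ and $n$ is large depending on $R'$, the paths that are outside the tube at some time in $[R,t_*-R']$ contribute at most $Ch_0/R$ to $I$.
\end{lemma}
\begin{proof}
The bridge probability that appears in $Y^M(\varrho,z)$ is $\sP[\gamma_1]$, where $\gamma_1$ is $\gamma^M(s+\cdot)$ plus an affine function of size $O(\varrho)$, on an interval of length $N+O(\varrho^2)$. Since $\gamma^M$ is $1$-Lipschitz and $O(N)$, Brownian scaling to $[0,N]$ turns $\gamma_1$ into a barrier below $\gamma+C\varrho^2$. So \eqref{start} follows from Lemma \ref{BM}(ii).

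For $M=\varrho^2$, Lemma \ref{BM}(i) gives $Y^M\ge\varrho^{-3}/C$ on $\cT_{t_*-\varrho}$. By \eqref{U1}, from any starting point at time $\varrho$,
\begin{equation}\label{stay}
\mathbb P\big(\text{alive and in the tube throughout }[\varrho,t_*-\varrho]\big)\le C\varrho^8h_0 .
\end{equation}
For $\varrho>n^{1/4}$ the right side exceeds one by \eqref{h0}. So \eqref{stay} holds for all $\varrho\ge R_0$, even if the interval is empty.

For small $|\mu|$, concavity of $\Xi_{E+\mu}$ shows that $\exp(\Xi_{E+\mu}(Z_t)-\Xi_E(Z_t)-\mu t)$ is a supermartingale. Consider a time interval of length at most $\varrho\in[1,Cn]$. As long as the increment of $\eta$ is $O(\varrho)$, the exponent changes by $\mu$ times this increment plus $O(1+\mu^2\varrho)$. Optional stopping with $\mu=\pm x/(C\varrho)$ gives, from any starting point,
\begin{equation}\label{osc}
\mathbb P(\eta\text{ oscillates by at least $x$ in the interval})\le Ce^{-x^2/(C\varrho)},\qquad0\le x\le\varrho .
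\end{equation}

Now take a contributing path. Let $\varrho\in\{R,2R,4R,\dots\}$ be the largest number such that it is outside the tube at a time $t\in[R,t_*-R']$ with $\varrho\le\min\{t,t_*-t\}<2\varrho$. There are two possibilities.

Suppose $|\eta|>D^{0.55}$ at time $t$. The path starts from a bounded set and ends in the core. So $\eta$ oscillates by at least $\varrho^{0.55}/C$ within time $2\varrho$ of $0$ or of $t_*$. By \eqref{osc} this has probability at most $C\exp(-\varrho^{0.1}/C)$.

Suppose $|\eta|\le D^{0.55}$ and $\rho\le-f$, and stop at the first such time in the early or late range under consideration. Then $\ell\le-f/2$ by Lemma \ref{geom}. Except with probability $C\exp(-\varrho^{0.2}/C)$, $\eta$ moves by at most $\varrho^{0.2}$ during the next $\varrho^{0.2}$ units of time, so $\ell$ stays negative. This window then ends before $t_*-R'$, since $\ell>0$ in the core. By (K1), the particle survives it with probability at most $\exp(-\kappa_0\varrho^{0.2})$.

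In both cases the unlikely event takes place before time $4\varrho$ or after time $t_*-4\varrho$, and the path is in the tube in between. If $4\varrho\ge R'$, apply the Markov property, \eqref{stay} with $4\varrho$, and $\tilde h(t_*-R',\cdot)\le1$. If $4\varrho<R'$, the event is an early one, and we apply \eqref{U1} and \eqref{start} with $M=0$ on $[4\varrho,t_*-R']$. Either way the contribution is at most $C\varrho^8\exp(-\varrho^{0.1}/C)h_0$. Sum over $\varrho$.
\end{proof}

\begin{lemma}\label{linear}
Let $\su$ solve \eqref{lin}, and put $W(t,\xi)=e^{\lambda^*\xi}\su(t,m(t)+\xi)$.

\textup{(i)} For each $E'\in(0,E^*)$, we have $\su\le Ce^{-E'\ell}$ where $\ell\ge0$. Moreover, $\limsup_{t\to\infty}W(t,\xi)\le C(1+\xi)$ for $\xi\ge0$.

\textup{(ii)} Assume \textup{(K2)}. For each $\varepsilon>0$ there are $A_\varepsilon>0$ and a bounded, compactly supported probability density $\Gamma$ such that $\overline W(t,\xi)=\xi^{-1}\int\Gamma(\zeta)W(t,\xi+\zeta)d\zeta$ satisfies
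\[
A_\varepsilon\le\liminf_{\xi\to\infty}\liminf_{t\to\infty}\overline W\le\limsup_{\xi\to\infty}\limsup_{t\to\infty}\overline W\le A_\varepsilon+\varepsilon .
\]
\end{lemma}
\begin{proof}
(i) Take $R=R'=R_0$. By \eqref{U1} and Lemma \ref{exit}, $I\le Ch_0$. At time $t_*-R_0$ the core contains the interval $\{f\le\eta\le2f\}$, which has length at least one. On it, $\tilde h\ge1/C$ and $w/\su\asymp e^{Ek}P(n)/\sqrt n$. By \eqref{h0}, the integral of $\su$ over this interval is at most $Cke^{-Ek}$.

Let $(t,z)$ be given, with $z$ large and $C_1\le\ell\le\frac12\log^2z$ for a large $C_1$. For $n\in[z,z+C]$ put $k=\tau(n)-t-R_0=\ell+O(1)$. Then $t=t_*-R_0$ and $\eta=\vartheta R_0+\Theta(z)-\Theta(n)$. By continuity, $\eta=f$ for some such $n$. Hence
\[
\int_z^{z+1}\su(t,y)dy\le C(1+|\ell|)e^{-E_z\ell}.
\]
Lemma \ref{basic}(i) extends this bound to any bounded range of $\ell$. Thus
\begin{equation}\label{Ju}
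J*\su\le C(1+\ell)e^{-E_z\ell}\qquad\text{for $z$ large and }0\le\ell\le\tfrac13\log^2z .
\end{equation}
For larger $\ell$, \eqref{mass} with $n=z$ gives $J*\su\le Cz^{3/2}e^{-E_z\ell}\le Ce^{3\sqrt\ell-E_z\ell}$. So $J*\su\le Ce^{-E'\ell}$ for large $z$ and all $\ell\ge0$. To the right of the support of $u_0$,
\begin{equation}\label{duh}
\su(t,z)\le d\int_0^te^{(r_+-d)t'}(J*\su)(t-t',z+ct')\,dt'.
\end{equation}
As $z\to\infty$, we have $\ell(t-t',z+ct')=\ell(t,z)+(c^*/v+o(1))t'$ uniformly in $t'$. Also $E^*c^*/v=\lambda^*c^*>r_+-d$. For $E'$ close to $E^*$, which is enough, this proves the first claim for large $z$. If $z$ is bounded above and $\ell\ge0$, then $t$ and $\ell$ are bounded and the claim is clear. The second claim follows from \eqref{Ju}, \eqref{duh} and Fatou's lemma, since $\ell(t,m(t)+\xi)\to\xi/v$.

(ii) Choose $R$ so large that the contribution in Lemma \ref{exit} is at most $\varepsilon h_0$. Let $\theta<1/4$ and $R'\ge\max\{R,R_\theta\}$. Let $w_R\le w(R',\cdot)$ be the density at time $R'$ of the paths that stay in the tube during $[R,R']$. By \eqref{U1} and \eqref{start}, $\int w_RY(R',\cdot)\le CR^5h_0$, with $C$ independent of $R'$. We fix $\theta$ with $4\theta CR^5\le\varepsilon$, and then a large $R'$. Put
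\[
I_-=\int_{\cT_{R'}}\big(w\,(\tilde h-2\theta Y)_+\big)(R',z)\,dz .
\]
By \eqref{Lo} and \eqref{U2},
\begin{equation}\label{squeeze}
I_-\le I\le\int w_R\,(\tilde h+2\theta Y)(R',\cdot)+\varepsilon h_0\le I_-+2\varepsilon h_0 .
\end{equation}

Let $n\to\infty$ with $k$ fixed. Then $E_n\to E^*$, $\vartheta\to1$ and $\gamma\to1+g_\infty$ in $C^1_{\rm loc}$, where $g_\infty$ is defined with $E^*$ in place of $E_n$. Since $q(\infty)=0$, we have $g_\infty'(\infty)=0$. By Lemma \ref{BM}(iv), $I_-/h_0$ tends to a limit $A'$ that does not depend on $k$. It is positive, because $\su(R',\cdot)>0$ and $Y\le2\tilde h$ near $\eta=\sqrt D$.

To evaluate $I$, write $t=t_*-R'$ and $z=m(t)+vk+\zeta$. Then $z=n-vR'+\zeta+o(1)$, and locally uniformly in $\zeta$,
\[
\eta\to\zeta/v,\qquad N-s,\,D\to S:=a^*vR',\qquad\gamma(s)\to k,\qquad w(t,z)\sim\frac{P(n)}{\sqrt n}W(t,vk+\zeta).
\]
If next $k\to\infty$, the condition $\rho\ge f$ in the core becomes void, and $\Pi\to1$ there by Lemma \ref{BM}(i). Let $\Gamma$ be the probability density proportional to $\exp(-(\zeta/v+2S^{0.4})^2/(2S))$ on $|\zeta|\le\frac12vS^{0.55}$. By \eqref{h0} and (i),
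\[
\lim_{k\to\infty}\limsup_{n\to\infty}\big|I/h_0-C_*\overline W(t,vk)\big|=0 .
\]
Here $C_*$ is $v^2\sqrt{2\pi a^*}$ times the Gaussian probability of the support of $\Gamma$, and that probability is at least $\frac12$. For each $k$, all large $t$ arise in this way. So \eqref{squeeze} proves (ii) with $A_\varepsilon=A'/C_*$, after a rescaling of $\varepsilon$.
\end{proof}

\section{Persistence and convergence to traveling waves}
We can now prove the main result. Recall that $z=x-ct$ and that $m$ is the inverse of the arrival time \eqref{tau}.

\begin{theorem}\label{main}
Let $0<c<c^*$. For every $J$, $r$ and $u_0$ as in the introduction, there is $x_0\in\R$ such that
\[
\lim_{t\to\infty}\ \sup_{z\in\R}\Big|u(t,z)-\frac1{r_+}U(z)\,\Phi(z-m(t)-x_0)\Big|=0 .
\]
\end{theorem}
\begin{proof}
Fix $E'<E^*$ close to $E^*$.

\emph{Step 1: a lower bound.} Let $\su$ solve \eqref{lin} with $K=q-\bar q+r_+\min\{1,e^{-E'\ell}\}$, which satisfies (K1) and (K2). Where $\ell\le0$, the coefficient $r_+-\bar q-K$ is nonpositive. So Lemma \ref{linear}(i) and comparison give $\su\le C\min\{1,e^{-E'\ell}\}$. Hence a small multiple of $\su$ is a subsolution of \eqref{mov} and lies below $u$. By Lemma \ref{linear}(ii),
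\[
\int_{|z-m(t)|\le C}u(t,z)dz\ge1/C\qquad\text{for large }t.
\]
Since $H_{\min}>0$, Lemma \ref{basic}(ii) provides $\upsilon$ such that $\varepsilon\upsilon(\cdot-n)$ is a stationary subsolution of \eqref{mov} for small $\varepsilon$ and large $n$. By Lemma \ref{basic}(i), it lies below $u(\tau(n),\cdot)$, with $\varepsilon$ independent of $n$. Thus $u(t,n)\ge\varepsilon\upsilon(0)$ for $t\ge\tau(n)$. Using Lemma \ref{basic}(i) once more, and positivity on compact sets, we obtain
\begin{equation}\label{low}
\inf\{u(t,z):z\ge-M,\ \ell(t,z)\le0\}>0\qquad\text{for every }M .
\end{equation}

\emph{Step 2: ahead of the front.} The function $u$ itself solves \eqref{lin} with $K=q-\bar q+u$. Condition (K1) follows from \eqref{low} and $q(-\infty)>q(0)$. By Lemma \ref{linear}(i),
\begin{equation}\label{ahead}
u\le Ce^{-E'\ell}.
\end{equation}
So (K2) holds too, and all of Lemma \ref{linear} applies to $u$.

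\emph{Step 3: behind the front.} The difference $u-U$ solves $\phi_t=\cL\phi+(r-u-U)\phi$. For $\psi=U+\varepsilon$,
\[
\cL\psi+(r-u-U)\psi\le-uU+\varepsilon r .
\]
By \eqref{low} and $r(-\infty)<0$, the right side is below a negative constant on $\{\ell\le0\}$ when $\varepsilon$ is small. Since $\ell$ is Lipschitz, $\psi e^{\nu\ell}$ is a supersolution there for small $\nu>0$. On $\{\ell\ge0\}$, which contains $t=0$, it is at least $\varepsilon$. Therefore
\begin{equation}\label{behind}
|u-U|\le Ce^{\nu\ell}.
\end{equation}

\emph{Step 4: compactness.} For $|y|\le1$, let $\phi=|u(t,z+y)-u(t,z)|$. By \eqref{ahead} and the uniform continuity of $J$ and $r$,
\[
(\partial_t-c\partial_z)\phi\le(r_+-d)\phi+o(1)e^{-E'\ell}\qquad\text{as }y\to0 .
\]
Integrating as in \eqref{duh} gives $\phi\le o(1)e^{-E'\ell}$ for large $z$. Also $(\partial_t-c\partial_z)u$ is bounded, and $m'\to v$. Hence every sequence $t_j\to\infty$ has a subsequence along which $u(t_j+t,m(t_j+t)+\xi)$ converges locally uniformly to an entire solution $u_1(t,\xi)$ of \eqref{hom}. By \eqref{behind}, $u_1\to r_+$ as $\xi\to-\infty$, uniformly in $t$. By Lemma \ref{linear}(i), $W_1=e^{\lambda^*\xi}u_1$ satisfies
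\[
\partial_tW_1=\cL_0W_1-u_1W_1,\qquad0\le W_1\le C(1+\xi_+),\qquad u_1W_1\le C .
\]

\emph{Step 5: the limit.} For $t'>0$ we have $W_1(t,\xi)=\EE W_1(t-t',\xi+X_{t'})+O(t')$. For fixed $\zeta$ this gives
\[
\limsup_{\xi\to\infty}\ \sup_t\ \xi^{-1}|W_1(t,\xi+\zeta)-W_1(t,\xi)|\le C\,\|\mathrm{law}(X_{t'}+\zeta)-\mathrm{law}(X_{t'})\|_{TV}.
\]
The jumps of $X$ have a bounded density, so the right side tends to zero as $t'\to\infty$ by the local limit theorem. We may therefore remove the average in Lemma \ref{linear}(ii):
\[
A_\varepsilon\le\liminf_{\xi\to\infty}\inf_t\frac{W_1}\xi\le\limsup_{\xi\to\infty}\sup_t\frac{W_1}{\xi}\le A_\varepsilon+\varepsilon\qquad\text{for all }\varepsilon>0 .
\]
Thus $W_1/\xi\to A:=\lim_{\varepsilon\to0}A_\varepsilon$ uniformly in $t$. The number $A\ge A_1>0$ does not depend on the sequence $t_j$.

Define $x_0$ by $e^{\lambda^*x_0}=A$, and let $u_2=\Phi(\xi-x_0)$ and $W_2=e^{\lambda^*\xi}u_2$. Then $|W_1-W_2|\le\varepsilon W_1+C_\varepsilon$ for every $\varepsilon>0$, and $W_1-W_2$ solves $\phi_t=\cL_0\phi-(u_1+u_2)\phi$. By the Feynman--Kac formula,
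\[
|W_1-W_2|(t,\xi)\le\varepsilon W_1(t,\xi)+C_\varepsilon\,\EE\exp\Big(-\int_0^{t'}u_1(t-s,\xi+X_s)ds\Big).
\]
The centered process $X$ spends infinite time in every half-line, and $u_1\ge r_+/2$ on a fixed half-line. So the last term vanishes as $t'\to\infty$, and $u_1=u_2$.

We have shown that $u(t,m(t)+\xi)\to\Phi(\xi-x_0)$ locally uniformly. Together with \eqref{ahead} and \eqref{behind}, this proves the theorem.
\end{proof}

The function $m$ depends on where the origin was placed in Section 4. The theorem shows that another admissible choice changes it only by a constant plus $o(1)$.

\section{Logarithmic delays}
It remains to evaluate \eqref{tau}. Define $\beta(t)$ by
\[
m(t)=T^{-1}(t)-\frac{\beta(t)}{\lambda^*}\log t .
\]
For $x\ge0$, let $\mu(x)$ be the principal Dirichlet eigenvalue of the Ornstein--Uhlenbeck operator $-\frac12(\partial_y^2-y\partial_y)$ on $(-x,\infty)$. It is continuous and decreases from $\mu(0)=\frac12$ to $0$. Its role for square-root barriers goes back to Breiman \cite{Bre}.

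\begin{theorem}\label{delay}
Let $0<c<c^*$ and $\kappa>0$.

\textup{(i)} If $\int_1^\infty q(z)z^{-1/2}dz<\infty$, then $\beta(t)\to\frac32$ and
\[
ct+m(t)=c^*t-\frac{Q(vt)}{v\lambda^*}-\frac3{2\lambda^*}\log t+\mathrm{const}+o(1).
\]

\textup{(ii)} If $q(z)\sim\kappa z^{-p}$ with $0<p<\frac12$, then
\[
m(t)=T^{-1}(t)-\frac{1+2p}{2\lambda^*}\log t+\mathrm{const}+o(1).
\]

\textup{(iii)} If $q(z)\sim\kappa z^{-1/2}$, then $\beta(t)\to1+\mu(2\kappa b^*/\sqrt{a^*})$.

\textup{(iv)} The quantity $ct+m(t)-c^*t+\frac3{2\lambda^*}\log t$ converges if $\int_0^\infty q<\infty$, and tends to $-\infty$ otherwise.

\textup{(v)} The limit points of $\beta(t)$ always lie in $[\frac12,\frac32]$. For some $r$ they fill this interval.
\end{theorem}
\begin{proof}
With $n=m(t)\sim vt$, Lemma \ref{reg} gives
\begin{equation}\label{inv}
T^{-1}(t)-m(t)=\frac{1+O(Q(n)/n)}{\lambda^*}\log\frac{\sqrt n}{P(n)}.
\end{equation}

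(i) Since $q$ is monotone, the hypothesis implies $\int_0^\infty\sqrt y\,|dq(y)|<\infty$, $Q(n)=o(\sqrt n)$ and $q\in L^2(0,\infty)$. By the Cameron--Martin formula,
\[
P(n)=(1-e^{-2/N})\,e^{-\frac12\int_0^Ng_n'^2}\ \EE\exp\int_0^N(\mathsf R_s-1)\,|dg_n'(s)|,
\]
where $\mathsf R$ is a three-dimensional Bessel bridge from $1$ to $1$. The integral $\int_0^Ng_n'^2=\int_0^n(b^2/a)(E_n,q)$ converges, because $n(E_n-E^*)^2\to0$. The measure $|dg_n'|$ is the image under $V_n$ of $\partial_q(b/a)(E_n,q)|dq|$. The variables $\mathsf R_s/(1+\sqrt s)$ have uniformly Gaussian tails. By Jensen's inequality, the last integral has exponential moments of every order, bounded in $n$. Its part over $s\ge s_0$ is uniformly small in $L^1$ for large $s_0$. As $\mathsf R$ converges locally to a Bessel process, $nP(n)$ has a finite positive limit.

By Lemma \ref{reg}(ii) and Taylor's formula,
\[
T(n)=T_{E^*}(n)+o(1)=\frac nv+\frac{Q(n)}{vE^*}+\mathrm{const}+o(1).
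\]
Insert $n=m(t)$ in \eqref{tau}. Since $m(t)-vt=o(\sqrt t)$ and $q(z)=o(z^{-1/2})$, we have $Q(m(t))-Q(vt)\to0$, and (i) follows.

For (ii) and (iii), expand $b=a^*(E-E^*)+b^*q+O((E-E^*)^2+q^2)$ and use $\int_0^nb(E_n,q)=0$. As $y\to\infty$, uniformly in $n\ge y$, we get $V_n(y)\sim a^*y$ and
\begin{equation}\label{slope}
g_n'(V_n(y))=\frac{\kappa b^*}{a^*}\Big(y^{-p}-\frac{n^{-p}}{1-p}+o(y^{-p})\Big).
\end{equation}
By integration and concavity, $g_n(s)\ge s^{1-p}(1-s/N)/C$ for $C\le s\le N$.

(ii) Let $S=n^{p+1/2}$. On $[C,N-S]$ we have $g_n\ge D^{1/2+\varepsilon}/C$ for some $\varepsilon>0$, where $D=s(N-s)/N$ is the variance of the bridge. Gaussian estimates on dyadic blocks show that a crossing in $[s_0,N-S]$ has uniformly small probability when $s_0$ and $n$ are large. So the probability of no crossing in $[0,N-S]$ tends to
\[
\pi_\infty=\mathbb P\big(B_s>-1-g_\infty(s)\text{ for all }s\ge0\big)>0 .
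\]
Except with probability $o(1/n)$, the bridge at time $N-S$ has modulus at most $\sqrt S\log n=o(n^{-p}S)$. On $[N-S,N]$, \eqref{slope} gives $g_n'\sim-\kappa_1n^{-p}$ with a constant $\kappa_1>0$. By the formula for affine barriers, the conditional probability of no crossing there is $(2+o(1))\kappa_1n^{-p}$. Hence $P(n)\sim2\kappa_1\pi_\infty n^{-p}$, and \eqref{inv} gives (ii).

(iii) Put $x=2\kappa b^*/\sqrt{a^*}$ and let $\varepsilon>0$. By \eqref{slope}, $|g_n(s)/\sqrt s-x|\le\varepsilon$ on $[s_0,\varepsilon'N]$, for large $s_0$ and small $\varepsilon'$. Also $|g_n'(N)|\le C/\sqrt N$. Comparing $1+g_n$ with its tangent at $N$ and with its chord, we obtain
\[
\Pi(\varepsilon'N,\eta)\le C(|\eta|+\sqrt N)/N,\qquad\Pi(\varepsilon'N,\eta)\ge1/(C\sqrt N)\quad\text{if }\eta\ge0 .
\]
On $[0,\varepsilon'N]$ the bridge has density $(1-\varepsilon')^{-1/2}\exp(-B_{\varepsilon'N}^2/(2(1-\varepsilon')N))$ with respect to $B$. So, up to constant factors, $\sqrt NP(n)$ lies between the probabilities that $B>-1-g_n$ on $[0,\varepsilon'N]$ with and without the condition $0\le B_{\varepsilon'N}\le\sqrt N$. The process $e^{-s/2}B_{e^s}$ has generator $\frac12(\partial_y^2-y\partial_y)$. By its eigenfunction expansion, both probabilities lie between $N^{-\mu(x-\varepsilon)+o(1)}$ and $N^{-\mu(x+\varepsilon)+o(1)}$. Thus $P(n)=n^{-1/2-\mu(x)+o(1)}$.

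(iv) The integrable case is contained in (i). Otherwise $Q\to\infty$. We have $T(n)\ge T_{E^*}(n)\ge n/v+Q(n)/C$, and $P(n)\le C(1+Q(n))^2/n$ by Lemmas \ref{BM}(ii) and \ref{reg}(i). Since $E_n\le E^*$, it follows that $\tau(n)-n/v-\frac3{2E^*}\log n\to\infty$.

(v) The first claim follows from \eqref{inv} and Lemma \ref{reg}(iii). For the second, note that $P(n)$ depends only on the restriction of $q$ to $[0,n]$. If $q$ is continued as a constant from some point on, then $g_n$ is bounded uniformly in $n$, so $-\log P(n)/\log n\to1$. If it is continued as a multiple of $z^{-p}$ with $p<\frac12$, this ratio tends to $p$ by (ii). Alternate the two continuations over sufficiently long intervals, with $p\to0$. This produces a continuous nonincreasing $q$ with $q(\infty)=0$, for which the continuous function $\beta$ has lower limit $\frac12$ and upper limit $\frac32$.
\end{proof}

\begin{thebibliography}{99}\small
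\bibitem{Ai} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk, Ann. Probab. 41 (2013), 1362--1426.
\bibitem{ABGH} A. Alban, A. Bovier, A. Gros and L. Hartung, From 1 to infinity: the log-correction for the maximum of variable-speed branching Brownian motion, arXiv:2405.03580.
\bibitem{BH} A. Bovier and L. Hartung, From 1 to 6: a finer analysis of perturbed branching Brownian motion, arXiv:1808.05445.
\bibitem{Br} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, Mem. Amer. Math. Soc. 44 (1983), no. 285.
\bibitem{Bre} L. Breiman, First exit times from a square root boundary, Proc. Fifth Berkeley Symp. Math. Statist. Probab., Vol. II, Part 2 (1967), 9--16.
\bibitem{CC} J. Carr and A. Chmaj, Uniqueness of travelling waves for nonlocal monostable equations, Proc. Amer. Math. Soc. 132 (2004), 2433--2439.
\bibitem{DZ} A. Dembo and O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.
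\bibitem{Du} A. Ducrot, On the large time behaviour of the multi-dimensional Fisher--KPP equation with compactly supported initial data, Nonlinearity 28 (2015), 1043--1076.
\bibitem{GF} J. G\"artner and M. I. Freidlin, On the propagation of concentration waves in periodic and random media, Soviet Math. Dokl. 20 (1979), 1282--1286.
\bibitem{Gr} C. Graham, The Bramson correction for Fisher--KPP equations with nonlocal diffusion, arXiv:2005.04524.
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher--KPP equations, Netw. Heterog. Media 8 (2013), 275--289.
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. II, Z. Wahrsch. Verw. Gebiete 34 (1976), 33--58.
\bibitem{LW} K.-Y. Lam and C.-H. Wu, On the logarithmic correction of transition fronts in shifting environments, arXiv:2509.11521.
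\bibitem{LY} K.-Y. Lam and X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments, arXiv:2101.06698.
\bibitem{LBSF} B. Li, S. Bewick, J. Shang and W. F. Fagan, Persistence and spread of a species with a shifting habitat edge, SIAM J. Appl. Math. 74 (2014), 1397--1417.
\bibitem{LWZ} W.-T. Li, J.-B. Wang and X.-Q. Zhao, Spatial dynamics of a nonlocal dispersal population model in a shifting environment, J. Nonlinear Sci. 28 (2018), 1189--1219; arXiv:1710.02897.
\bibitem{Pr} A. Pr\'ekopa, On logarithmic concave measures and functions, Acta Sci. Math. (Szeged) 34 (1973), 335--343.
\bibitem{Ro} J.-M. Roquejoffre, The Dynamics of Front Propagation in Nonlocal Reaction-Diffusion Equations, arXiv:2204.12246.
\bibitem{WZ} J.-B. Wang and X.-Q. Zhao, Uniqueness and global stability of forced waves in a shifting environment, Proc. Amer. Math. Soc. 147 (2019), 1467--1481.
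\bibitem{We} H. F. Weinberger, Long-time behavior of a class of biological models, SIAM J. Math. Anal. 13 (1982), 353--396.
\bibitem{ZZ} G.-B. Zhang and X.-Q. Zhao, Propagation dynamics of a nonlocal dispersal Fisher--KPP equation in a time-periodic shifting habitat, J. Differential Equations 268 (2020), 2852--2885.
\end{thebibliography}
\end{document}
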